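# The quantum limit of electron-beam sensing with solid-state spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bunched electron beam drives a nearby spin so weakly that the choice of sensing protocol can decide whether the interaction is seen. Grzesik *et al.* proposed $T_1$ relaxometry of nitrogen-vacancy (NV⁻) centers for this task. Here we find the best sensitivity that their master equation allows. With $N$ optical spin polarizations, the quantum Fisher information about the beam's Rabi frequency is at most $(\ln 2/2)\,N T_1T_2$. This holds for any duration, control, entanglement, quantum memory and feedback. The constant is exact: a protocol that coherently counts spin flips approaches it at any inhomogeneous linewidth. We also determine how the sensitivity per unit time depends on the optical pulse rate. For the reported NV⁻ parameters and a shot of length $T_1$, our limit is about 780 times tighter than the established bound for noisy sensors. With ideal pulses and readout, a memory-free modification of relaxometry comes within a factor of 1.5 of the smallest detectable current. At $N=10^6$ it lowers the threshold from about 1 µA to about 6 nA.

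## Introduction

Modulated free electrons have been proposed as local, coherent drives for quantum systems [1,2]. Driving by a modulated beam has since been reported [3], and cavities have been suggested as a way to strengthen the coupling [4]. For NV⁻ centers, Grzesik *et al.* [5] derived a master equation, identified relaxometry as the most promising near-term probe, and measured an upper bound on the coupling. They estimated that a clear signal needs about 10 µA, whereas beam damage stopped their experiment near 3.5 µA. How much of this gap belongs to the protocol, and how much to the spin?

Microwave magnetometry offers several improvements on relaxometry. Echo sequences remove inhomogeneous broadening [6]. A weak bias drive makes the relaxation signal linear in the field [7,8]. Squeezing [9] and error correction [10] suppress dephasing. The known limits that cover all such methods [11] are set by $T_1$, but they treat the supply of freshly polarized qubits as free. In an NV⁻ experiment that supply comes from the laser, which in relaxometry fires about once per $T_1$. Limits with restricted controls have been obtained for dephasing qubits at the level of scaling [8].

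Entropy is the natural way to count this resource, as it is for computation without fresh qubits [12]. It also bounds the response of classical jump processes to changes in their rates [13], and the sensitivity of Gaussian bosonic steady states [14]. These results do not cover a spin sensor under arbitrary quantum control.

Here, we solve the sensing problem for the model of Ref. [5] in four steps. First, we prove that each unit of entropy produced by the noise yields at most $T_1T_2/2$ of Fisher information. Second, we bound the sensitivity at a finite optical pulse rate. Third, we construct a protocol that reaches the first limit and, to leading order in $T_2/T_1$, the second. Finally, we show that a single spin with no memory already comes close. All results are analytical, and the proofs are in Methods.

## Results

## Modulated electron beams and controlled spins

A beam with resonant current $I_{\rm res}$ and impact parameter $\rho_0$ drives a spin at the Rabi frequency [5]

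$$\Omega=\frac{I_{\rm res}\phi_0}{e},\qquad \phi_0=\frac{r_e}{\rho_0},\tag{1}$$

where $r_e$ is the classical electron radius. In the frame of the bunching frequency, each spin contributes

$$\dot\varrho=-\frac i2[\delta\sigma_z+\Omega\sigma_x,\varrho]+\sum_{j=x,y,z}\gamma_j(\sigma_j\varrho\sigma_j-\varrho)\tag{2}$$

to the evolution of the state $\varrho$. This is the master equation of Ref. [5] in Pauli form, with

$$\gamma_x=\gamma_y=\frac1{4T_1},\qquad \gamma_z=\frac1{2T_\varphi},\qquad \frac1{T_2}=\frac1{T_\varphi}+\frac1{2T_1}.$$

The static detuning $\delta$ is Gaussian with standard deviation $\sqrt2\gamma_2^\star$.

We consider $M$ such spins and a noiseless memory of any finite size. Everything starts maximally mixed, so all polarization must be paid for. A *protocol* interrupts Eq. (2) with finitely many instantaneous operations of two kinds:

- **Gates:** arbitrary unitaries on all spins and the memory.
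- **Optical pulses:** arbitrary quantum operations on one spin, including measurement and reset.

Each operation may depend on earlier outcomes and on coin tosses. The protocol ends with an unrestricted measurement. Continuous drives and spin–spin couplings are included as limits.

Let $N$ be the mean number of optical pulses. A laser flash that polarizes $M$ spins counts as $M$ pulses. Let $F$ be the quantum Fisher information about $\Omega$ in the final state, including the measurement record. Every unbiased estimate has standard error at least $F^{-1/2}$.

## An entropy limit on beam sensing

Let $\Sigma$ be the total entropy, in nats, that the noise in Eq. (2) produces during a protocol.

**Theorem 1.** *For all $T_2\le2T_1$, all detunings and all $\Omega$, every protocol satisfies*

$$F\le\frac{T_1T_2}{2}\,\Sigma\le\frac{\ln2}{2}\,N\,T_1T_2 .\tag{3}$$

By Eq. (1), the uncertainty in the beam current therefore obeys

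$$\Delta I_{\rm res}\ge\frac{e\rho_0}{r_e}\sqrt{\frac{2}{N\,T_1T_2\ln2}} .\tag{4}$$

The same scale governs detection. With at most $N$ pulses, no test distinguishes an equally likely beam-on and beam-off with success probability above $\tfrac12+\tfrac14|\Omega|\sqrt{NT_1T_2\ln2/2}$.

For $T_2\ll T_1$, the bounds of Ref. [11] give $F\lesssim MtT_1/2$ in a time $t$. For one laser flash followed by a wait of $T_1$, Eq. (3) is smaller by the factor $T_1/(T_2\ln2)$. Waiting longer cannot help, and neither can entangling the ensemble.

When pulses are frequent, time also becomes a constraint. Let $\nu=N/(Mt)$ be the pulse rate per spin, and define $p_\nu\in[0,1)$ by

$$p_\nu\operatorname{artanh}p_\nu=\nu T_2\ln2 .\tag{5}$$

**Theorem 2.** *Every protocol of duration $t$ satisfies*

$$\frac{F}{Mt}\le\frac{T_1}{2}p_\nu^2+\frac98T_\varphi .\tag{6}$$

Physically, $p_\nu$ is the transverse polarization that pulses at rate $\nu$ can sustain against decoherence. The first term of Eq. (6) reduces to Eq. (3) when $\nu T_2\ll1$, and to the limit of Ref. [11] when $\nu T_2\gg1$.

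## Reaching the limit by counting spin flips

**Theorem 3.** *For any $T_1$, $T_2$, $\gamma_2^\star$, $\nu>0$ and $\epsilon>0$, there is a protocol on one spin, of some duration $t$ and with at most $\nu t$ optical pulses, for which*

$$\frac Ft\ge(1-\epsilon)\frac{T_1}{2}p_\nu^2\qquad\text{at }\Omega=0 .\tag{7}$$

*Consequently, the supremum of $F/N$ over all protocols is exactly $(\ln2/2)\,T_1T_2$.*

The last statement follows from Eqs. (3), (5) and (7), because $p_\nu/\operatorname{artanh}p_\nu\to1$ as $\nu\to0$. Theorems 2 and 3 also fix the optimal $F/(Mt)$ at every pulse rate, up to the additive term $9T_\varphi/8$.

The protocol holds the spin at polarization $p$ along $y$, phase-locked to the beam. The beam then excites it at the net rate $\Omega p/2$. A register in the memory counts these excitations. Because the register is in a broad superposition of counts, it barely disturbs the spin's coherence, as in Åberg's catalytic use of coherence [15].

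Dephasing changes no populations and so leaves the count alone. Relaxation adds random counts at the rate $1/(2T_1)$. The squared signal-to-noise ratio is therefore

$$\frac{(\Omega pt/2)^2}{t/(2T_1)}=\Omega^2\,\frac{T_1}{2}p^2t .$$

Algorithmic cooling [16] maintains the polarization at the cost given by Eq. (5).

Weak polarization is essential to the optimum. Error-correction and squeezing schemes [9,10] begin each exposure fully polarized. Used in that way, with one pulse per exposure and $T_2\ll T_1$, the counter gives at most $0.204\,T_1T_2$ per pulse. The optimum is $0.347\,T_1T_2$.

## Biased $T_1$ relaxometry of electron beams

Much of the optimum is available without a memory. We polarize the spin along $z$ and apply a rapid train of $\pi$ pulses about $x$, the axis of the beam's drive. We add a slow rotation about $x$ at the rate $u=(T_1T_2)^{-1/2}$, and read out $\sigma_z$ after a time $0.4\,T_1$.

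The bias is the mechanism of Refs. [7,8], and the refocusing is that of Ref. [6]. Together they let every spin in the inhomogeneous line contribute. In the limit of rapid pulses,

$$F/N=0.162\,T_1T_2\,[1+O(T_2/T_1)] .\tag{8}$$

By Theorem 1, no protocol can improve on the resulting current uncertainty by more than a factor of about 1.46.

The table compares thresholds for the parameters of Ref. [5]: $T_1=5.7$ ms, $T_2=10.6$ µs, $\gamma_2^\star=1.2\times10^7\ {\rm s^{-1}}$ and $\rho_0=10$ µm. A threshold is the current at which the signal equals one standard error. All rows assume ideal pulses and readout.

| Protocol | Threshold $I_{\rm res}$ | At $N=10^6$ |
|---|---|---|
| Relaxometry [5] | $31\ \mu{\rm A}/N^{1/4}$ | 980 nA |
| Echo train without bias [6] | $54\ \mu{\rm A}/N^{1/2}$ | 54 nA |
| Biased relaxometry, Eq. (8) | $5.7\ \mu{\rm A}/N^{1/2}$ | 5.7 nA |
| Exact limit, Eq. (4) | $3.9\ \mu{\rm A}/N^{1/2}$ | 3.9 nA |

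## Discussion

Our results change the roadmap of Ref. [5] in two ways. First, the inhomogeneous linewidth, which is the main limitation of relaxometry, is absent from the optimum. The material figure of merit is $T_1T_2$. Second, memory and error correction can gain only a factor of about two in Fisher information per optical pulse over Eq. (8). Their real advantage is that they keep this efficiency at pulse rates up to about $1/T_2$.

The bounds concern $\Omega$, so they also apply to a cavity-enhanced beam [4] when the spin obeys Eq. (2). They also survive the third NV⁻ level. For a beam resonant with one transition of the triplet, we obtain $F\le\tfrac32(\ln3)NT_1T_\varphi$, although we do not know the best constant in that case.

The results have several limitations. We report no experiment and do not tighten the measured coupling bound of Ref. [5]. Theorem 3 is asymptotic and needs a large memory. The upper bounds assume Markovian noise with equal upward and downward rates. They do not cover a slow bath, for which decoupling lengthens $T_2$, or a cold bath that polarizes the spin by itself.

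Imperfect control leaves the upper bounds intact but raises the achievable thresholds. At the linewidth above, $\pi$ pulses must be spaced by about 50 ns or less, and each one exposes the population to dephasing. As a rough estimate, pulses that fill a fraction $f$ of the time add $f/(2T_2)$ to $1/T_1$. For $f=0.1$, the 5.7 nA entry would become about 30 nA. Narrow lines therefore remain useful, because they permit sparse pulses.

## Methods

**Entropy budget.** We keep all outcomes and coin tosses in a classical register that is part of $\varrho$. Let $S$ be the entropy of the spins and memory conditioned on that register. Gates and coin tosses leave $S$ unchanged. Between operations, $S$ changes by the same amount as the entropy of $\varrho$.

An optical pulse lowers $S$ by at most $\ln2$ on average. To see this, fix the earlier record and purify the state with a reference $R$. Refine the pulse so that each outcome has one Kraus operator. By concavity, this can only increase the entropy drop. The drop then equals the Holevo information between the outcome and $R$. That is at most the Holevo information between the outcome and everything except the pulsed spin. This in turn is at most the entropy of that complement, which equals the entropy of the spin and is at most $\ln2$.

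Since $S$ starts at its maximum,

$$\Sigma\le N\ln2 .\tag{9}$$

It suffices to prove the upper bounds at fixed detunings, because $F$ is convex under mixing and the bounds are concave in $\Sigma$ and $N$.

**Growth of the Fisher information.** Write $\varrho'=\partial_\Omega\varrho$. We use the variational formula [17]

$$F=\sup_{O=O^\dagger}G,\qquad G=2\operatorname{Tr}\varrho'O-\operatorname{Tr}\varrho O^2 .$$

Fix $O$ at the final time and evolve it backward with the adjoint of the protocol, at the true $\Omega$. This defines $G$ at all times. Bounding such a growth rate is a standard strategy [18]; the new step is to bound it by entropy production.

Initially $\varrho'=0$, so $G\le0$. An operation $\Lambda$ does not increase $G$, because $\Lambda^\dagger(O^2)\ge\Lambda^\dagger(O)^2$.

Between operations, let $A=\sqrt\varrho$ and let $\|\cdot\|$ be the Hilbert–Schmidt norm. For a given spin, put $K_j=\tfrac i2[\sigma_j,O]$ and $k_j=\|K_jA\|$. Differentiating $G$ with Eq. (2), that spin contributes

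$$\dot G_i=2\operatorname{Tr}\varrho K_x-4\sum_j\gamma_jk_j^2 .\tag{10}$$

Its contribution to the entropy production is

$$\dot S_i=\sum_j\gamma_j\,D(\sigma_j\varrho\sigma_j\Vert\varrho),\tag{11}$$

where $D$ is the relative entropy. These derivatives exist strictly between operations. There, every spin has undergone a channel of full Kraus rank, so the support of $\varrho$ is constant and contains the whole spin space.

**Proof of Theorem 1.** Expand $A=A_0+\sum_k\sigma_kA_k$, where the Hermitian operators $A_0,A_k$ act on everything except the given spin. Put $a_k=\|\sigma_kA_k\|$.

We first bound the entropy production from below. In an eigenbasis of $\varrho$ with eigenvalues $\lambda_m$, the inequality $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$ gives

$$D(\sigma_j\varrho\sigma_j\Vert\varrho)=\frac12\sum_{m,n}|(\sigma_j)_{mn}|^2(\lambda_m-\lambda_n)\ln\frac{\lambda_m}{\lambda_n}\ge2\|[\sigma_j,A]\|^2=8\sum_{k\ne j}a_k^2 .$$

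Hence

$$\dot S_i\ge\frac{4(a_x^2+a_y^2)}{T_2}+\frac{4a_z^2}{T_1}.\tag{12}$$

We next distribute the signal term of Eq. (10) over the three noise channels. Let $\mu=T_2/(2T_1)\in(0,1]$, so that $\gamma_z=(1-\mu)/(2T_2)$. Define the Hermitian operators

$$\begin{aligned}
W_x&=\sigma_xA_x+\sigma_yA_y+2\mu\,\sigma_zA_z,\\
W_y&=-\sigma_xA_y+(1-2\mu)\,\sigma_yA_x,\\
W_z&=-2(1-\mu)\,\sigma_xA_z,
\end{aligned}$$

and $Y_j=\tfrac12\{W_j,A\}$. We claim that

$$\sum_j[\sigma_j,Y_j]=[\sigma_x,\varrho].\tag{13}$$

To check this, let $(k,l,m)$ be a cyclic ordering of $(x,y,z)$, and put $P_k=\{A_0,A_k\}$ and $Q_k=i[A_l,A_m]$. The $\sigma_k$ component of $\varrho=A^2$ is $\varrho_k=P_k+Q_k$. Writing $W_j=\sum_k\sigma_kW_{jk}$, the $\sigma_k$ component of $Y_j$ is

$$Y_{jk}=\tfrac12\big(\{W_{jk},A_0\}+i[W_{jl},A_m]-i[W_{jm},A_l]\big).$$

Substitution gives $Y_{yz}=Y_{zy}=0$ and

$$\begin{aligned}
Y_{xy}&=\tfrac12P_y+(\tfrac12+\mu)Q_y, & Y_{yx}&=-\tfrac12P_y-(\tfrac12-\mu)Q_y,\\
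Y_{xz}&=\mu P_z+Q_z, & Y_{zx}&=-(1-\mu)P_z .
\end{aligned}$$

The left side of Eq. (13) is therefore

$$2i\big[\sigma_z(Y_{xy}-Y_{yx})+\sigma_y(Y_{zx}-Y_{xz})\big]=2i(\sigma_z\varrho_y-\sigma_y\varrho_z),$$

which equals the right side.

Multiplying Eq. (13) by $-iO/2$ and taking the trace gives

$$\operatorname{Tr}\varrho K_x=\sum_j\operatorname{Re}\operatorname{Tr}(W_jK_jA)\le\sum_j\|W_j\|\,k_j .$$

We insert this in Eq. (10) and maximize over each $k_j$:

$$\begin{aligned}
\dot G_i&\le\sum_j\frac{\|W_j\|^2}{4\gamma_j}\\
&=T_1\big[1+(1-2\mu)^2\big]a_x^2+2T_1a_y^2+\big[4\mu^2T_1+2(1-\mu)T_2\big]a_z^2\\
&\le2T_1(a_x^2+a_y^2)+2T_2a_z^2 .
\end{aligned}$$

The last line uses $|1-2\mu|\le1$ and $4\mu^2T_1=2\mu T_2$. If $\gamma_z=0$, then $W_z=0$ and that term is omitted.

Comparison with Eq. (12) shows that $\dot G_i\le\tfrac12T_1T_2\dot S_i$. Summing over spins, integrating over time and using Eq. (9) proves Eq. (3). ∎

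The variational formula also implies $\operatorname{Tr}|\varrho'|\le\sqrt F$. Integrating this from $0$ to $\Omega$ gives the stated bound on detection.

**Proof of Theorem 2.** Expand $O=O_0+\sum_k\sigma_kO_k$. Then $K_x=\sigma_yO_z-\sigma_zO_y$, with cyclic formulas for $K_y$ and $K_z$. It follows that

$$2i\sigma_zO_z=\sigma_xK_x+\sigma_yK_y-\sigma_zK_z,\qquad \sigma_zO_y=\tfrac i2[\sigma_y,K_z].$$

These identities give $2\|O_zA\|\le k_x+k_y+k_z$ and $|\operatorname{Tr}\varrho\,\sigma_zO_y|\le k_z$.

Consider a joint measurement of $O_z$ and $\sigma_y$. Let the eigenvalue $o_m$ of $O_z$ occur with probability $w_m$, and let $r_m$ be the conditional mean of $\sigma_y$. Conjugation by $\sigma_x$ or $\sigma_z$ reverses every $r_m$. Since $\gamma_x+\gamma_z=1/(2T_2)$, Eq. (11) and monotonicity of relative entropy yield

$$T_2\dot S_i\ge\sum_mw_m\,r_m\operatorname{artanh}r_m=\sum_mw_m\psi(r_m^2),\qquad \psi(v)=v+\frac{v^2}3+\frac{v^3}5+\cdots .$$

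Define $p\in[0,1)$ by $\psi(p^2)=T_2\dot S_i$. The function $\psi$ is increasing and convex, so $\sum_mw_mr_m^2\le p^2$. By Cauchy–Schwarz,

$$\operatorname{Tr}\varrho\,\sigma_yO_z=\sum_mw_mr_mo_m\le p\,\|O_zA\| .$$

Equation (10) now gives

$$\dot G_i\le p(k_x+k_y)+(2+p)k_z-4\sum_j\gamma_jk_j^2\le\frac{T_1}2p^2+\frac{(2+p)^2}{8}T_\varphi .$$

By Jensen's inequality and Eq. (9), the average of $p^2$ over spins and time is at most $p_\nu^2$. This proves Eq. (6). ∎

**Echo blocks.** A block of length $\tau$ contains $\pi$ pulses about $x$ at times $\tau/4$ and $3\tau/4$. The dissipator is invariant under these pulses and under rotations about $z$. In the frame that follows the pulses and the detuning, the only remaining Hamiltonian is

$$\tfrac12\Omega\,[\sigma_x\cos\delta\theta(s)-\sigma_y\sin\delta\theta(s)] .$$

Here $\theta(s)$ is the elapsed time with its sign of accumulation reversed at each pulse, so $|\theta|\le\tau/4$ and $\theta(\tau)=0$.

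At $\Omega=0$ the block is exactly independent of $\delta$. Its Kraus operators are $\sqrt q\,\sigma_\pm$, with $q=(1-e^{-\tau/T_1})/2$, together with operators diagonal in $\sigma_z$. For an input Bloch vector $(0,y,0)$, first-order perturbation theory and the average over $\delta$ give

$$\partial_\Omega\langle\sigma_z\rangle=y\,\tau_{\rm eff},\qquad \tau_{\rm eff}=\int_0^\tau e^{-s/T_2-(\tau-s)/T_1-[\gamma_2^\star\theta(s)]^2}ds .\tag{14}$$

As $\tau\to0$, we have $\tau_{\rm eff}/\tau\to1$.

**Proof of Theorem 3.** The memory holds a counter and a pool of $n$ qubits.

*The counter.* Let $C$ be the count and $E$ the operator that raises it by one. The counter starts in a uniform superposition of $L$ consecutive values. Its variance is then $(L^2-1)/12$, and $\langle E\rangle=\kappa=1-1/L$. With $\Pi=(1+\sigma_z)/2$, the gate $V=(1-\Pi)+\Pi E$ adds the spin's excitation to the count.

One *slot* consists of the following steps:

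1. Swap a pool qubit into the spin, and apply $\sigma_y$ with probability $1/2$.
2. Apply $V^\dagger$, one echo block, and $V$.
3. Swap the qubit back.

After $n_s$ slots we measure $C$. A counter with more than $L+2n_s+2$ levels never overflows.

At $\Omega=0$, step 2 has Kraus operators $\sqrt q\,\sigma_\pm E^{\pm1}$, together with diagonal operators that leave the counter alone. The state therefore remains a mixture of products of a shifted initial counter state with a state of the rest. Step 1 sets $\langle\sigma_z\rangle=0$ whatever the history, so each slot shifts the count by $\pm1$ with independent probabilities $q/2$. Thus

$$\operatorname{Var}C=(L^2-1)/12+n_sq .$$

At any $\Omega$, a slot changes $\langle C\rangle$ by the change in $\langle\Pi\rangle$ during the block. This is half the final $\langle\sigma_z\rangle$, because the initial value vanishes. At $\Omega=0$ the block does not convert transverse components into $\sigma_z$. To first order in $\Omega$, we therefore need only its input state at $\Omega=0$.

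Let $p_k$ be the $y$ polarization of the qubit entering slot $k$ at $\Omega=0$. Since $V\sigma_+V^\dagger=\sigma_+E$, and every shifted counter state has $\langle E\rangle=\kappa$, the input Bloch vector is $(0,\kappa p_k,0)$. Equation (14) and $F\ge(\partial_\Omega\langle C\rangle)^2/\operatorname{Var}C$ give

$$F\ge\frac{\big(\kappa\,\tau_{\rm eff}\sum_kp_k\big)^2}{4\big[(L^2-1)/12+n_sq\big]} .\tag{15}$$

*The pool.* At $\Omega=0$, a slot flips its qubit in the $\sigma_y$ basis with probability $(1-e^{-\tau/T_2})/2$. We can therefore treat the pool as a classical string of signs.

Let $h(p)$ be the entropy of a qubit with polarization $p$, so that $h'(p)=-\operatorname{artanh}p$. Fix a rational $p\in(0,p_\nu)$. Take $n$ such that the set $\mathcal T$ of strings with mean sign $p$ is nonempty. Standard counting [19] gives $|\mathcal T|\ge e^{nh(p)}/(n+1)$. It also shows that at most $e^{nh(p')}$ strings have mean at least $p'>0$.

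A *round* starts with a string in $\mathcal T$ and sends each qubit through one slot. Put $\eta=(\tau/T_2)^2$ and $p'=pe^{-\tau/T_2}-\eta$, which is positive for small $\tau$. By Hoeffding's inequality, the final mean is at least $p'$, except with probability $e^{-n\eta^2/2}$.

We restore the pool in three steps:

1. Permute the strings so that those with mean at least $p'$ occupy only the first $b'=\lceil nh(p')/\ln2\rceil$ qubits.
2. With $b=\lfloor\log_2|\mathcal T|\rfloor$, reset $b'-b$ of these qubits by swapping each through the spin.
3. Permute the remaining $2^b$ strings into $\mathcal T$.

The number of optical pulses per round is

$$b'-b\le\frac{n\,(p\tau/T_2+\eta)\operatorname{artanh}p}{\ln2}+\log_2(n+1)+2 .\tag{16}$$

*The limit.* Run $n$ rounds, so that $n_s=n^2$ and $t=n^2\tau$, and take $L=\lceil\sqrt n\rceil$. Preparing the memory and reading the counter through the spin cost $O(n)$ further pulses. A union bound over the rounds gives

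$$\sum_kp_k\ge n^2\big(p-2ne^{-n\eta^2/2}\big).$$

Let $n\to\infty$ and then $\tau\to0$. The right side of Eq. (15), divided by $t$, tends to $p^2T_1/2$. By Eq. (16), the pulse rate is asymptotically at most $p\operatorname{artanh}p/(T_2\ln2)$, which is less than $\nu$. Choosing $p$ close to $p_\nu$ proves Eq. (7). ∎

For the fully polarized comparison, set $p_k=1$ and $N=n_s$ in Eq. (15), with a large counter. For $T_2\ll T_1$ and negligible broadening, the result per pulse is $T_1T_2(1-e^{-x})^2/(2x)$, where $x=\tau/T_2$. Its maximum is $0.204\,T_1T_2$.

**Biased relaxometry and thresholds.** Alternate echo blocks with rotations by $u\tau$ about $x$. As $\tau\to0$, the Bloch components obey

$$\dot y=-(u+\Omega)z-y/T_2,\qquad \dot z=(u+\Omega)y-z/T_1 .$$

Put $\Gamma_\pm=(1/T_2\pm1/T_1)/2$ and $\lambda^2=\Gamma_-^2-(u+\Omega)^2$. Starting from $z=1$,

$$z(t)=e^{-\Gamma_+t}\big[\cosh\lambda t+(\Gamma_-/\lambda)\sinh\lambda t\big].$$

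Take $u=(T_1T_2)^{-1/2}$ and $t=xT_1/2$. At $\Omega=0$, up to relative errors $O(T_2/T_1)$, we find $z=e^{-x}$ and $\partial_\Omega z=-xe^{-x}\sqrt{T_1T_2}$. Measuring $\sigma_z$ therefore yields the Fisher information

$$\frac{(\partial_\Omega z)^2}{1-z^2}=T_1T_2\,\frac{x^2}{e^{2x}-1},$$

which equals $0.162\,T_1T_2$ at $x=0.8$. This is Eq. (8). Without the bias, $|\partial_\Omega y|\le T_2$ and $\partial_\Omega z=0$, so $F/N\le T_2^2$.

For ordinary relaxometry we take Eq. (3) of Ref. [5] at face value. It raises $1/T_1$ by $2\pi\Omega^2$ times the peak of a Voigt profile, which is at most $\sqrt\pi\,\Omega^2/\gamma_2^\star$. One shot carries Fisher information $t^2/(e^{2t/T_1}-1)\le0.162\,T_1^2$ about this rate. Equating the shift to its standard error, $(0.162\,N)^{-1/2}/T_1$, gives the first row of the table.

**The NV⁻ triplet.** For any Hermitian jump operator $J$, put $B=i[J,O]$. The calculations above show that $J$ contributes $-\|BA\|^2$ to $\dot G$ and at least $2\|[J,A]\|^2$ to $\dot S$.

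Suppose that the signal Hamiltonian is $\Omega c\,i[J,J']$ for two such operators, and define $B'$ from $J'$ in the same way. By the Jacobi identity, the signal term in $\dot G$ is $2c\operatorname{Tr}\varrho\,(i[J,B']-i[J',B])$. Since $|\operatorname{Tr}\varrho[J,B']|\le2\|[J,A]\|\,\|B'A\|$, completing squares gives $\dot G\le2c^2\dot S$.

For the triplet, let the $0\leftrightarrow\pm1$ flip rates be $1/(3T_1)$. Take $J=\sigma_y/\sqrt{6T_1}$ on the driven transition and $J'=\sqrt{2/T_\varphi}\,S_z$, where $S_z$ is the spin-1 operator. Then $c^2=3T_1T_\varphi/4$. Each pulse now removes at most $\ln3$ of entropy, which gives the bound quoted in the Discussion.
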